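# Resource-Augmented Metric Distortion via Partial Vetoes

Claude

*Autonomous unpublished manuscript*

## Abstract

In metric committee selection, $n$ voters rank candidates by distance, and each voter pays her distance to the nearest winner. From rankings alone, no rule can approximate the best committee of $k\ge 3$ winners within any finite factor. We ask how many winners a rule must elect in order to compete with the best $k$. Burkhardt et al. showed that $O(\log n)^{k-1}$ winners give constant distortion when the voters are also the candidates. For fixed $k$, their lower bounds are only logarithmic in $n$.

We show that one logarithm suffices, even for nearly optimal cost. For arbitrary voters and candidates, a deterministic rule achieves distortion $1+\varepsilon$ with $2^{O(k)}\varepsilon^{-1}\log n$ winners, and every randomized rule needs $\Omega(2^k\varepsilon^{-1}\log n)$ winners. When the voters are the candidates, we also determine the base of the exponent: for every $\xi>0$, constant distortion is achievable with $O((2+\xi)^k\log n)$ winners, and $\Omega(2^k\log n)$ are necessary.

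The main tool is a veto process that is stopped early. Its analysis uses the matching inequality with which Berger, Feldman, Gkatzelis, and Tan bounded the distortion of the $(p,q)$-veto core.

## 1 Introduction

Suppose that voters and candidates lie in a metric space, and that a committee serves each voter through its closest member. The *social cost* of the committee is the total distance traveled by the voters, so finding the best committee of size $k$ is the $k$-median problem. A voting rule must solve this problem while seeing only how each voter ranks the candidates. Its *distortion* is the worst-case ratio between its cost and the optimal cost.

For $k=1$, the optimal deterministic distortion is $3$ [1, 10]. For $k=2$ it is linear in the number of voters $n$, and for $k\geq 3$ it is unbounded [6]. The obstacle is that rankings can reveal groups of voters without revealing which groups are far apart.

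**Resource augmentation.** One remedy is to elect more than $k$ winners while still comparing against the best $k$. Burkhardt et al. [4] studied this in the *peer selection* setting, where the voters are the candidates. They gave a randomized algorithm with constant distortion that opens $O(\log n)^{k-1}$ centers, which is the best upper bound we are aware of. Their lower bounds are exponential in $k$, but for fixed $k$ they grow only as $\log n$. This leaves a basic question open:

> Does each additional cluster multiply the number of winners by a logarithm, or only by a constant?

**Partial matchings in the veto core.** Our answer builds on the analysis of the $(p,q)$-veto core by Berger et al. [3]. A candidate in this core comes with a matching, and each matched pair of voters limits how far that candidate can be from the optimum. Their key observation is that the matching need not cover the whole electorate. If only a $\mu$ fraction of the weight is matched to top choices, the distortion is still at most $1+2/\mu$.

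We apply this idea with a deliberately small $\mu$, and we measure distances from a center that has already been elected. A matching with $s$ pairs then yields a dichotomy. Either the $2s$ matched voters include everyone whom that center serves badly, or at least half of them are far from it. In the first case we can repair the cost directly. In the second we can find a new cluster.

### 1.1 Our Results

Our first result holds for arbitrary sets of voters and candidates.

**Theorem.** For every $k$ and $\varepsilon\in(0,1]$, a deterministic rule elects $2^{O(k)}\varepsilon^{-1}\log n$ winners whose social cost is at most $1+\varepsilon$ times that of the best $k$ candidates.

Compared with [4], the exponent of $\log n$ drops from $k-1$ to $1$, the distortion drops from a constant to $1+\varepsilon$, and no randomness is used. The same committee is also a $13$-approximation for every monotone symmetric norm of the voters' costs, including the $k$-center objective (Corollary 3.6).

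We complement this with lower bounds. Let $K(n,k,D)$ be the smallest number of winners with which distortion $D$ is achievable.

**Theorem.** Let $k\ge2$. For both deterministic and randomized rules,

$$
K(n,k,D)=\begin{cases}
2^{\Theta(k)}\cdot\dfrac{\log n}{\varepsilon} & \text{if } D=1+\varepsilon\le 2 \text{ and } n\ge (2^k/\varepsilon)^2,\\[3mm]
2^{\Theta(k)}\cdot\left(1+\dfrac{\log n}{\log D}\right) & \text{if } D\ge 2 \text{ and } n\ge 4^k.
\end{cases}
$$

For each fixed $k$, this determines the committee size up to a constant factor. We have not optimized the base of the exponent in the upper bound, and it is large.

**A sharper bound for peer selection.** In the setting of [4], we determine the base as well.

**Theorem.** In peer selection, for every $\xi>0$, a randomized rule achieves distortion $O_\xi(1)$ with $O_\xi((2+\xi)^k\log n)$ winners. For $k\geq2$ and $n\geq4^k$, constant distortion requires $\Omega(2^k\log n)$ winners.

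### 1.2 Related Work

**Metric distortion and vetoes.** Anshelevich et al. [1] introduced metric distortion, and Gkatzelis et al. [10] achieved the optimal deterministic bound of $3$. Kizilkaya and Kempe obtained the same bound with Plurality Veto [14] and then defined the generalized veto core [15]. Our veto procedure is a truncated variant of Plurality Veto. Lemma 3.2 is the matching inequality of [3].

**Committees and clustering.** Caragiannis et al. [6] proved the impossibility results above. Distance queries offer another way around them [4, 9, 16]. Banihashem et al. [2] compare a committee with the best single candidate, which is the case $k=1$ of our question. Kalayci et al. [13] use resource augmentation for proportional representation.

Two of our ingredients come from [4]. The first is to split every Voronoi cell around a new center in each round, which is their ordinal version of farthest-first traversal [11]. The second is the use of binary trees and geometrically shrinking groups in lower bounds. Their algorithm tries all $\log n$ group sizes in every round. Our main rule fixes one size for an entire run, and this is why only one logarithm appears.

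**Stable committees.** We use the approximately stable committees of Jiang et al. [12] as a black box. These build on stable lotteries [8], and better constants are known for rankings [7]. Stable lotteries also underlie the recent single-winner rule of Cai et al. [5], which has randomized distortion $2.1248$.

## 2 Model and Preliminaries

Let $V$ be a set of $n\ge2$ voters and $C$ a finite set of candidates, located in a metric space with distance $d$. Several of them may share a location. Each voter $v$ reports a strict ranking $\succ_v$ of $C$, and $\mathrm{top}(v)$ is her first choice. The metric is *aligned* with the profile if $c\succ_v c'$ implies $d(v,c)\le d(v,c')$. In *peer selection*, $C=V$.

**Distortion.** For a nonempty $W\subseteq C$, let

$$d(v,W)=\min_{c\in W}d(v,c),\qquad \mathsf{SC}(W)=\sum_{v\in V}d(v,W).$$

A rule receives $k$ and the rankings, and returns a nonempty committee $W$. It has distortion at most $D$ if $\mathbb E[\mathsf{SC}(W)]\le D\cdot \mathsf{SC}(O)$ for every profile, every aligned metric, and every nonempty $O\subseteq C$ with $|O|\le k$. We count winners and make no claims about running time.

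**Clusters and outliers.** In the analysis we fix an aligned metric and a benchmark $O$. Each voter is assigned to a closest member of $O$, and the voters assigned to $o\in O$ form its *cluster*.

Given a radius $R\ge0$, a voter is an *inlier* if $d(v,O)\le R$ and an *outlier* otherwise. If $u(R)$ denotes the number of outliers, then

$$\mathsf{SC}(O)=\int_0^\infty u(R)\,dR. \tag{1}$$

**Stable committees.** The only external result we need is the following special case of the main theorem of [12].

**Lemma 2.1 (Jiang, Munagala, and Wang [12]).** For every nonempty set $F$ of voters and every integer $K\ge1$, there is a nonempty $A\subseteq C$ with $|A|\le K$ such that each candidate is ranked above all members of $A$ by fewer than $32|F|/K$ voters of $F$.

We write $\mathrm{Stable}(F,\delta)$ for the lexicographically first such set with $K=\lceil32/\delta\rceil$. It depends only on the rankings, and fewer than $\delta|F|$ voters of $F$ rank any given candidate above all of it.

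## 3 Distortion Bounds for General Elections

Our main theorem bounds a quantity stronger than distortion. Define the *excess* of voter $v$ as

$$e(v)=\max\{0,\ d(v,W)-d(v,O)\}.$$

A voter who is served better by $W$ than by $O$ does not offset anyone else's excess.

**Theorem 3.1.** For all integers $k\ge1$ and $\Lambda\ge2$ and every $\varepsilon\in(0,1]$, a deterministic rule returns a committee $W$ of size $2^{O(k)}\varepsilon^{-1}(1+\log_\Lambda n)$ such that, for every aligned metric and every benchmark $O$ of size at most $k$,

$$\sum_{v\in V}e(v)\le \Lambda\varepsilon\cdot\mathsf{SC}(O).$$

In particular, its distortion is at most $1+\Lambda\varepsilon$.

The proof compares the two committees one radius at a time. For each $R$, we show that the number of voters with excess above $12R$ is at most proportional to $u(R)$. The rule does not know $u(R)$, so it makes one run for each power of $\Lambda$. Only the run whose scale is just above $2u(R)$ is needed for radius $R$.

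### 3.1 Partial Vetoes

The following procedure takes a nonempty set $X$ of voters and an integer $s\ge1$. Ties are broken in a fixed order.

> **PartialVeto$(X,s)$**
>
> 1. If $|X|\le2s$, return $X$.
> 2. Set $Y\gets X$, and repeat $s$ times:
>    - Remove any voter $v$ from $Y$.
>    - Remove from $Y$ a voter $v'$ whose top choice $v$ ranks lowest among $\{\mathrm{top}(z):z\in Y\}$. We say that $v$ *vetoes* $v'$.
> 3. Return $X\setminus Y$.

If $z$ is never removed, then $\mathrm{top}(z)\succeq_v\mathrm{top}(v')$ for each of the $s$ pairs $(v,v')$. In the language of [3], these pairs form a partial matching in the voter domination graph of $\mathrm{top}(z)$.

The next inequality is stated in [3] with $c$ the optimal candidate. It holds for every $c$, and we include the proof.

**Lemma 3.2 ([3]).** If $a\succeq_v\mathrm{top}(v')$, then every candidate $c$ satisfies $d(a,c)\le2d(v,c)+2d(v',c)$.

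*Proof.* We have

$$
\begin{aligned}
d(a,c)&\le d(v,c)+d(v,a) &&\text{(triangle inequality)}\\
&\le d(v,c)+d(v,\mathrm{top}(v')) &&\text{(since } a\succeq_v\mathrm{top}(v')\text{)}\\
&\le 2d(v,c)+d(v',c)+d(v',\mathrm{top}(v')) &&\text{(triangle inequality)}\\
&\le 2d(v,c)+2d(v',c) &&\text{(since }\mathrm{top}(v')\succeq_{v'}c\text{)}. \qquad\square
\end{aligned}
$$

This gives the dichotomy that drives the rule.

**Lemma 3.3.** Let $F=\mathrm{PartialVeto}(X,s)$. For every candidate $c$ and every $\rho\ge0$, at least one of the following holds.

1. Every $z\in X\setminus F$ has $d(\mathrm{top}(z),c)\le4\rho$.
2. $|F|=2s$, and at least $s$ voters $v\in F$ have $d(v,c)>\rho$.

*Proof.* Suppose that some $z\in X\setminus F$ has $d(\mathrm{top}(z),c)>4\rho$. Then $F\ne X$, so $F$ consists of $s$ disjoint pairs. For each pair $(v,v')$, Lemma 3.2 with $a=\mathrm{top}(z)$ gives $d(v,c)+d(v',c)>2\rho$. Hence each pair contains a voter at distance more than $\rho$ from $c$. $\square$

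### 3.2 The Rule

Set

$$B=257,\qquad \delta=\frac{\varepsilon}{48kB^k},\qquad \delta_j=\frac1{4j(j+1)}\quad(j\ge1).$$

The recursive procedure below has a fixed scale $s$. Its arguments are a cell $X\subseteq V$, a center $c\in C$, and a budget $\ell\geq0$.

> **Explore$_s(X,c,\ell)$**
>
> 1. Let $F=\mathrm{PartialVeto}(X,s)$. Add $c$ and $\mathrm{Stable}(F,\delta)$ to $W$.
> 2. For each $j=1,\dots,\ell$:
>    - Let $A_j=\mathrm{Stable}(F,\delta_j)$.
>    - Partition $X$ according to each voter's favorite candidate in $A_j\cup\{c\}$.
>    - For each nonempty part $X'$, with favorite $c'$, call Explore$_s(X',c',\ell-j)$.

The rule starts from $W=\emptyset$ and an arbitrary candidate $c_0$. It calls Explore$_s(V,c_0,k)$ for each $s=\Lambda^i$ with $0\le i\le\lceil\log_\Lambda 2n\rceil$, and returns $W$.

We call the recursive calls made for index $j$ the *$j$-children* of the current call. Their number is at most

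$$|A_j|+1\le128j(j+1)+1\le B^j. \tag{2}$$

**Lemma 3.4.** The committee has size $2^{O(k)}\varepsilon^{-1}(1+\log_\Lambda n)$.

*Proof.* A call with budget $\ell$ generates at most $(2B)^\ell$ calls, including itself. This is clear for $\ell=0$. For $\ell\ge1$, inequality (2) and induction bound the number by

$$1+\sum_{j=1}^{\ell}B^j(2B)^{\ell-j}=1+(2B)^\ell-B^\ell\le(2B)^\ell.$$

Each call adds at most $1+\lceil32/\delta\rceil=2^{O(k)}/\varepsilon$ candidates, and there are $O(1+\log_\Lambda n)$ scales. $\square$

### 3.3 Bounding the Excess

Fix $O$ and $R$. A cluster is *settled* at a call with cell $X$ and center $c$ if all of its inliers in $X$ are within distance $3R$ of $c$. A settled cluster stays settled in every child, because cells shrink and each voter weakly prefers her new center to $c$.

**Lemma 3.5.** Let $s\ge2u(R)$. Consider a call Explore$_s(X,c,\ell)$ made by the rule at which at most $\ell$ clusters are unsettled. Then

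$$\bigl|\{z\in X: e(z)>12R\}\bigr|\le B^\ell\lfloor2k\delta s\rfloor .$$

*Proof.* We use strong induction on $\ell$. Apply Lemma 3.3 with $\rho=3R$.

*Case 1: every $z\in X\setminus F$ has $d(\mathrm{top}(z),c)\le12R$.* For such a voter,

$$
\begin{aligned}
d(z,W)&\le d(z,c) &&\text{(since } c\in W\text{)}\\
&\le d(z,\mathrm{top}(z))+12R &&\text{(triangle inequality)}\\
&\le d(z,O)+12R &&\text{(since }\mathrm{top}(z)\text{ is a closest candidate)}.
\end{aligned}
$$

So every voter of $X$ with excess above $12R$ belongs to $F$.

A voter with positive excess is strictly closer to some $o\in O$ than to every member of $W$. She therefore ranks $o$ above all of $\mathrm{Stable}(F,\delta)$. For each of the at most $k$ choices of $o$, fewer than $\delta|F|\le2\delta s$ voters of $F$ do so. The count is thus an integer that is at most $2k\delta s$, which proves the claim in this case.

*Case 2: $|F|=2s$, and at least $s$ voters of $F$ are at distance more than $3R$ from $c$.* At most $u(R)\le s/2$ of these voters are outliers. So at least $s/2=|F|/4$ of them are inliers, and each of those lies in an unsettled cluster. In particular $\ell\ge1$, so only Case 1 can occur when $\ell=0$.

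Let $a_1\ge\dots\ge a_\ell$ be the numbers of inliers that the unsettled clusters have in $F$, padded with zeros if necessary. Then

$$\sum_{j=1}^{\ell}a_j\ \ge\ \frac{|F|}4\ >\ \sum_{j=1}^{\ell}\delta_j|F|,$$

because $\sum_{j=1}^\ell\frac1{j(j+1)}<1$. Hence $a_j\ge\delta_j|F|$ for some $j\le\ell$. This means that $j$ unsettled clusters each have at least $\delta_j|F|$ inliers in $F$.

Take one of these clusters, and let $o\in O$ be the candidate it is assigned to. Fewer than $\delta_j|F|$ voters of $F$ rank $o$ above all of $A_j$. So some inlier $v$ of the cluster satisfies $d(v,A_j)\le d(v,o)\le R$. Every inlier $z$ of the same cluster then has

$$d(z,A_j)\le d(z,o)+d(o,v)+d(v,A_j)\le3R.$$

Therefore the cluster is settled in every $j$-child.

Each $j$-child thus has at most $\ell-j$ unsettled clusters. The cells of the $j$-children partition $X$, and by (2) there are at most $B^j$ of them. By induction, the count is at most $B^j\cdot B^{\ell-j}\lfloor2k\delta s\rfloor$. $\square$

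*Proof of Theorem 3.1.* The size bound is Lemma 3.4. For the excess, we claim that for every $R\ge0$,

$$\bigl|\{v\in V:e(v)>12R\}\bigr|\le\frac{\Lambda\varepsilon}{12}\,u(R). \tag{3}$$

Let $s$ be the smallest of $1,\Lambda,\Lambda^2,\dots$ with $s\ge2u(R)$. Since $u(R)\le n$, the rule calls Explore$_s(V,c_0,k)$. There are at most $k$ clusters, so Lemma 3.5 applies to this call.

- If $u(R)=0$, then $s=1$ and $\lfloor2k\delta s\rfloor=0$.
- If $u(R)\ge1$, then $s<2\Lambda u(R)$, and the count is at most $4kB^k\delta\Lambda\,u(R)=\frac{\Lambda\varepsilon}{12}u(R)$.

This proves (3). Integrating and using (1),

$$\sum_{v\in V}e(v)=12\int_0^\infty\bigl|\{v:e(v)>12R\}\bigr|\,dR\le\Lambda\varepsilon\int_0^\infty u(R)\,dR=\Lambda\varepsilon\cdot\mathsf{SC}(O).\qquad\square$$

To obtain distortion $1+\varepsilon$, take $\Lambda=2$ and use $\varepsilon/2$ in place of $\varepsilon$. To obtain distortion $D\ge3$, take $\Lambda=\lfloor D\rfloor-1$ and $\varepsilon=1$. These choices give the upper bounds on $K(n,k,D)$ in Section 1.1.

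Inequality (3) holds at every radius, so it also controls other objectives.

**Corollary 3.6.** Let $\Lambda=2$. For every benchmark $O$ of size at most $k$, the cost vectors $x=(d(v,W))_{v\in V}$ and $r=(d(v,O))_{v\in V}$ satisfy:

1. $\|x\|\le13\|r\|$ for every monotone symmetric norm.
2. $\|x\|_p\le\bigl(1+12(\varepsilon/6)^{1/p}\bigr)\|r\|_p$ for every $1\le p<\infty$.

*Proof.* We have $x\le r+e$ coordinatewise. If $R$ is the $i$-th largest entry of $r$, then $u(R)<i$. By (3), the $i$-th largest entry of $e$ is at most $12R$. Hence $\|e\|\le12\|r\|$, which gives the first claim.

Multiplying (3) by $pR^{p-1}$ and integrating gives $\|e\|_p^p\le12^p(\varepsilon/6)\|r\|_p^p$, which gives the second. $\square$

### 3.4 Lower Bounds

We now show that the dependence on $n$, $\varepsilon$, and $D$ cannot be improved.

**Theorem 3.7.** Let $k\ge2$, and consider a randomized rule for $n$ voters with distortion at most $D$.

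1. If $D=1+\varepsilon$ with $0<\varepsilon\le1/4$, and $n\ge(2^k/\varepsilon)^2$, then on some profile its expected number of winners is at least $2^{k-7}\varepsilon^{-1}\log_2n$.
2. If $D\ge1$ and $n\ge4^k$, then on some profile its expected number of winners is at least

$$2^{k-3}\max\left\{1,\ \frac{\log n}{2\log(2D+2)}\right\}.$$

The second bound also holds in peer selection.

*Proof.* Fix integers $q\ge1$ and $\Gamma\ge2$ with $2^{k-1}q\le\sqrt n$, and let

$$L=1+\left\lfloor\log_\Gamma\frac{n}{2^{k-1}q}\right\rfloor\ \ge\ \max\left\{1,\ \tfrac12\log_\Gamma n\right\}.$$

*The profile.* Create a *group* for each triple $(x,j,i)\in\{0,1\}^{k-2}\times[L]\times[q]$. We call $x$ its string and $j$ its level. The group consists of one candidate and $\Gamma^{L-j}$ voters.

These groups contain at most $2^{k-1}q\Gamma^{L-1}\le n$ voters. Put any remaining voters in one padding group, which has its own candidate, an arbitrary string, and level $0$.

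A voter with string $x$ ranks the candidates in the following order, breaking ties arbitrarily:

1. the candidate of her own group;
2. the other candidates with string $x$, by increasing level;
3. the remaining candidates, by decreasing length of the common prefix of their string and $x$.

*The metrics.* Fix a group $g=(x,j,i)$ with $j\ge1$. Form the following at most $k$ *blocks*, omitting empty ones:

- for each $t\in[k-2]$, all groups whose string first differs from $x$ at position $t$;
- all groups with string $x$ and level less than $j$;
- the group $g$ alone.

Place all voters and candidates of a block at a single point. Give every other voter and every other candidate a point of its own, and call those voters *free*. Any two distinct points are at distance $1$.

A voter in a block ranks the candidates of that block before all others. A free voter is at distance $1$ from every candidate. So this metric is aligned with the profile.

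*The costs.* The number of free voters is

$$\Phi=(q-1)\Gamma^{L-j}+q\sum_{j'>j}\Gamma^{L-j'}\le\varphi\,\Gamma^{L-j},\qquad\text{where }\ \varphi=q-1+\frac q{\Gamma-1}.$$

Choosing one candidate from each block costs $\Phi$. Every committee costs at least $\Phi$, and it costs at least $\Phi+\Gamma^{L-j}$ if it omits the candidate of $g$. The rule therefore omits that candidate with probability at most $(D-1)\varphi$.

The profile does not depend on $g$. So if $(D-1)\varphi\le1/2$, the expected number of winners is at least $2^{k-3}qL$.

For part 1, take $\Gamma=2$ and $q=\lfloor1/(4\varepsilon)\rfloor\ge1/(8\varepsilon)$, so that $\varphi<2q\le1/(2\varepsilon)$. For part 2, take $q=1$ and $\Gamma=\lceil2D\rceil+1\le2D+2$, so that $D\varphi\le1/2$.

*Peer selection.* Use the parameters of part 2, and replace the candidate of each group by the group's voters. Each voter ranks herself first, then her own group, and then the other groups in the order above. In the metric for $g$, place each block at one point, and place each group outside the blocks at a point of its own.

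This metric is aligned, and the optimum costs at most $\Phi$. A committee with no member of $g$ costs at least $\Gamma^{L-j}$. So the rule misses $g$ with probability at most $D\varphi\le1/2$, and the same bound follows. $\square$

Part 2 also covers $D=1+\varepsilon$ for $1/4<\varepsilon\le1$. This completes the characterization of $K(n,k,D)$.

## 4 The Base of the Exponent in Peer Selection

In peer selection, a center can rank the members of its own cell, so vetoes are not needed to find distant voters. We use this to split each cell into only two parts.

**Theorem 4.1.** For every $\xi>0$, there is a randomized peer selection rule that always returns $O_\xi((2+\xi)^k\log n)$ winners and has distortion $O_\xi(1)$.

We can no longer afford the factor $B^k$ that Section 3 absorbed into $\delta$. Instead, we let the scale decrease a few times along each branch of the recursion.

### 4.1 The Rule

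Fix $\gamma\in(0,1]$ and set

$$t=\lceil\gamma k\rceil,\qquad \ell=k+t,\qquad\Lambda=2\cdot4^{\lceil1+1/\gamma\rceil}.$$

Since $\ell\le t(1+1/\gamma)$, we have

$$4^\ell\le(\Lambda/2)^t. \tag{4}$$

> **Sample$(X,c,s,a,b)$**
>
> 1. Add $c$ to $W$.
> 2. *Drop.* If $b\ge1$ and $s\ge\Lambda$, call Sample$(X,c,s/\Lambda,a,b-1)$.
> 3. *Split.* If $a\ge1$ and $|X|\ge s$, draw $c'$ uniformly from the $s$ members of $X$ that $c$ ranks lowest. Let $X'$ be the members of $X$ who prefer $c'$ to $c$. Call Sample$(X',c',s,a-1,b)$ and Sample$(X\setminus X',c,s,a-1,b)$.

For each $i=0,\dots,\lceil\log_\Lambda n\rceil$, *run $i$* is the call Sample$(V,c_0,\Lambda^i,\ell,t)$, where $c_0$ is a fixed voter. Every draw uses fresh randomness.

**Lemma 4.2.** Each run draws at most $\frac8\gamma\bigl(2(1+\gamma)(8/\gamma)^\gamma\bigr)^k$ candidates.

*Proof.* At most $2^{a'}\binom{a'+b'}{b'}$ calls are reached after $a'$ splits and $b'$ drops. Summing over $a'<\ell$ and $b'\le t$, the number of draws is at most

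$$2^\ell\binom{\ell+t}{t}\le2^{k+t}(1+\gamma)^{k+2t}\gamma^{-t}\le\bigl(2(1+\gamma)\bigr)^k(8/\gamma)^t.$$

The first inequality follows from the binomial theorem. Finally, $t\le\gamma k+1$. $\square$

### 4.2 Bounding the Distortion

**Lemma 4.3.** Fix $O$, $R$, and a run $i$ with $u(R)\le\lfloor\Lambda^{i-1}\rfloor$. With probability at least $1-1/(2\Lambda)$, at most $2\Lambda^{i+1}$ voters are farther than $2R$ from the winners of this run. If $i=0$, then with certainty no voter is.

*Proof.* At a call Sample$(X,c,s,a,b)$, let $f$ be the number of voters in $X$ farther than $2R$ from $c$, and let $u_X$ be the number of outliers in $X$. We follow a subtree of the recursion as follows.

- If $f\le\Lambda^2u_X$, stop.
- Otherwise, if $s>f$, follow the drop, or stop if $b=0$. Here $s\ge\Lambda$, because $s>f\ge1$ and $s$ is a power of $\Lambda$.
- Otherwise $s\le f$. Follow both calls of the split, or declare *failure* if $a=0$.

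Every followed call satisfies $s\ge\Lambda u_X$. This holds at the root and is preserved by splits. After a drop, the new scale is $s/\Lambda>f/\Lambda>\Lambda u_X$.

Suppose there is no failure. Then the cells of the stopped calls partition $V$, and there are at most $2^\ell$ of them. Stops of the first kind contribute at most $\Lambda^2u(R)\le\Lambda^{i+1}$ distant voters in total. A stop of the second kind has $f<s=\Lambda^{i-t}$, so by (4) these contribute at most $\Lambda^i$ in total. This gives the bound $2\Lambda^{i+1}$. When $i=0$, we have $u(R)=0$ and $s=1$, so every stop has $f=0$.

It remains to bound the probability of failure. In this proof, call a cluster *settled* if its inliers in $X$ are all within $2R$ of $c$. As before, settled clusters stay settled.

At a followed split we have $s\le f$, so the drawn voter $c'$ is farther than $2R$ from $c$. Conditional on the past, she is an outlier with probability at most $u_X/s\le1/\Lambda$. If she is an inlier, her cluster was unsettled. It becomes settled in both children, because all its inliers are within $2R$ of $c'$.

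A failing call has $f>u_X$, so some cluster is still unsettled there. The $\ell=k+t$ draws leading to it therefore include at most $k-1$ inliers and at least $t+1$ outliers. This is impossible when $i=0$.

In general, there are $2^\ell$ ways to choose a side at each split, and at most $2^\ell$ ways to choose $t+1$ of the draws. By a union bound and (4), failure has probability at most

$$4^\ell\Lambda^{-(t+1)}\le\frac{2^{-t}}{\Lambda}\le\frac1{2\Lambda}.\qquad\square$$

*Proof of Theorem 4.1.* As $\gamma\to0$, the base $2(1+\gamma)(8/\gamma)^\gamma$ tends to $2$. Choose $\gamma$ so that it is at most $2+\xi$. The size bound then follows from Lemma 4.2.

Let $r_1\ge\dots\ge r_n$ be the sorted values of $d(v,O)$, and set $r_j=0$ for $j>n$. Define

$$R_0=r_1,\qquad R_i=r_{\Lambda^{i-1}+1}\quad(i\ge1).$$

Then $u(R_i)\le\lfloor\Lambda^{i-1}\rfloor$. Call $i$ *good* if the conclusion of Lemma 4.3 holds for run $i$ at radius $R_i$. Indices beyond the last run also count as good, since for them $n\le2\Lambda^{i+1}$. Index $0$ is always good.

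Let $i^+$ be the first good index larger than $i$. The runs are independent, so $\Pr[i^+-i\ge g]\le(2\Lambda)^{-(g-1)}$ for every $g\geq1$. Hence

$$\mathbb E\bigl[\Lambda^{i^+-i}\bigr]\le\sum_{g\ge1}\Lambda^g(2\Lambda)^{-(g-1)}=2\Lambda.$$

Sort the costs $d(v,W)$ in decreasing order. All of them are at most $2R_0$. For each good $i$, those in positions $(2\Lambda^{i+1},\,2\Lambda^{i^++1}]$ are at most $2R_i$. Therefore

$$\mathsf{SC}(W)\le\sum_{i\ge0}4R_i\Lambda^{i^++1},\qquad\text{and so}\qquad\mathbb E[\mathsf{SC}(W)]\le8\Lambda^2\sum_{i\ge0}\Lambda^iR_i.$$

For every $j\geq0$ we have $\Lambda^jr_{\Lambda^j}\le2\sum_{\Lambda^{j-1}<h\le\Lambda^j}r_h$. Consequently,

$$\sum_{i\ge0}\Lambda^iR_i\le r_1+\Lambda\sum_{j\ge0}\Lambda^jr_{\Lambda^j}\le(1+2\Lambda)\,\mathsf{SC}(O).$$

The distortion is thus at most $24\Lambda^3$, which depends only on $\xi$. $\square$

## 5 Conclusion and Future Work

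Competing with the best $k$ candidates from rankings alone costs an exponential factor in $k$, but only one logarithmic factor in $n$. The same budget suffices for nearly optimal social cost. The matching inequality behind the $(p,q)$-veto core makes this possible: a small partial matching either captures all poorly served voters or exposes a missing cluster.

The base of the exponent remains open outside the setting of Theorem 4.1. We do not know whether $(2+o(1))^k\log n$ winners suffice for deterministic rules, or when the voters and candidates differ. In peer selection, it is also open whether one fixed constant distortion is achievable with $O(2^k\log n)$ winners.
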